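\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Splitting transference theorems \\ without successive minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}

\maketitle

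\begin{abstract}
  O.\,N.\,German split the weighted Dyson inequality and the transference inequality for lattice exponents into chains of inequalities between intermediate exponents. We give a short proof of both splitting theorems in full generality. The only result it takes from the geometry of numbers is Minkowski's convex body theorem for a cube. The main step produces a short $k$-vector of a lattice from a short $(k+1)$-vector, which need not be decomposable.
\end{abstract}

\section{Introduction}

The idea of splitting a transference inequality comes from W.\,M.\,Schmidt \cite{schmidt} and M.\,Laurent \cite{laurent}, whose going-up and going-down inequalities refine the theorem of A.\,Ya.\,Khintchine \cite{khintchine}. O.\,N.\,German \cite{german_2012} did the same for F.\,Dyson's theorem \cite{dyson}, and in \cite{german_multi} he obtained splittings in two further settings, approximation with weights and Diophantine exponents of lattices. The purpose of this paper is to give a simpler proof of these two main results of \cite{german_multi}. They are Theorems \ref{t:weighted_split} and \ref{t:lattice_split} below.

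\subsection{Compound parallelepipeds}\label{sec:compound}

Throughout, $d\geq2$ and $\La\subset\R^d$ is a lattice of rank $d$ and covolume $1$. Its dual $\La^\ast$ consists of the vectors whose inner products with all points of $\La$ are integers. For $1\leq k\leq d$ the wedge products of $k$ points of $\La$ generate a lattice $\ext{k}\La$ in $\ext{k}\R^d$. The standard coordinates $Z_I$ of $\vec Z\in\ext{k}\R^d$ are indexed by the $k$-element subsets $I$ of $\{1,\ldots,d\}$. For $\vec v\in\R_{>0}^d$ put
\[
  \cP^{[k]}(\vec v)=\Big\{ \vec Z\in\ext{k}\R^d \ \Big|\ |Z_I|\leq\prod_{i\in I}v_i\ \text{ for all }I \Big\}.
\]
In both settings the intermediate exponents describe the shape at infinity of the sets
\[
  \cA_k(\La)=\Big\{ \vec v\in\R_{>0}^d \ \Big|\ \cP^{[k]}(\vec v)\text{ contains a nonzero element of }\ext{k}\La \Big\}.
\]
We deduce both chains of inequalities from the implication
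\begin{equation}\label{eq:descent}
  \vec v\in\cA_{k+1}(\La)\implies 2^d\vec v\in\cA_k(\La).
\end{equation}

The difficulty in \eqref{eq:descent} is that an element of $\ext{k+1}\La$ need not be decomposable, so that its length need not be the covolume of any sublattice. Laurent \cite{laurent} uses Minkowski's first theorem, but confines himself to decomposable multivectors. To admit all multivectors, Y.\,Bugeaud and M.\,Laurent \cite{bugeaud_laurent} appeal to K.\,Mahler's theorem on compound bodies \cite{mahler_compound}. The proof in \cite{german_multi} rests on that theorem, on Minkowski's second theorem, and on Mahler's theorem on the successive minima of polar bodies \cite{mahler_polar}. It also requires translating the Diophantine exponents into those of parametric geometry of numbers \cite{schmidt_summerer} and back.

We replace these tools with a dichotomy. If a lattice has small covolume, its $k$-th exterior power has a short element by Minkowski's first theorem. If it has large covolume, then by the same theorem its dual has a short vector. Contracting the given $(k+1)$-vector with this vector either gives the required $k$-vector or reduces the rank of the lattice.

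\subsection{Diophantine approximation with weights}\label{sec:weighted_intro}

Let $\Theta\in\R^{n\times m}$, $d=m+n$, and let $\pmb\sigma=(\sigma_1,\ldots,\sigma_m)$ and $\pmb\rho=(\rho_1,\ldots,\rho_n)$ be non-increasing tuples of positive numbers, each with sum $1$. Denote by $\omega_{\pmb\sigma,\pmb\rho}(\Theta)$ the supremum of those $\gamma$ for which
\begin{equation}\label{eq:system}
  \begin{cases}
    |x_j|\leq t^{\sigma_j}, & j=1,\ldots,m, \\
    |(\Theta\vec x-\vec y)_i|\leq t^{-\gamma\rho_i}, & i=1,\ldots,n,
  \end{cases}
\end{equation}
has a nonzero integer solution $(\vec x,\vec y)$ for arbitrarily large values of $t$. The weighted form of Dyson's inequality is due to German \cite{german_weights}.

\begin{theorem}\label{t:weighted}
  The exponents $\omega=\omega_{\pmb\sigma,\pmb\rho}(\Theta)$ and $\omega^\top=\omega_{\pmb\rho,\pmb\sigma}(\Theta^\top)$ satisfy
  \[
    \omega\geq
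    \frac{(\sigma_m^{-1}-1)+\rho_n^{-1}\omega^\top}
         {\sigma_m^{-1}+(\rho_n^{-1}-1)\omega^\top}\,.
  \]
\end{theorem}

Theorem \ref{t:weighted_split} inserts $d-2$ intermediate exponents between the two sides.

\subsection{Diophantine exponents of lattices}

For $\vec z\in\R^d$ write $|\vec z|=\max_i|z_i|$ and $\Pi(\vec z)=|z_1\cdots z_d|^{1/d}$. The exponent $\omega(\La)$ is the supremum of those $\gamma$ for which infinitely many $\vec z\in\La$ satisfy $\Pi(\vec z)\leq|\vec z|^{-\gamma}$. The corresponding transference theorem is also due to German \cite{german_lattices}.

\begin{theorem}\label{t:lattice}
  Either $\omega(\La)=\omega(\La^\ast)=0$, or both exponents are positive and
  \[
    1+\omega(\La)^{-1}\leq(d-1)^2\big(1+\omega(\La^\ast)^{-1}\big).
  \]
\end{theorem}

Its splitting is Theorem \ref{t:lattice_split}. Neither Theorem \ref{t:weighted} nor Theorem \ref{t:lattice} is used in our proofs.

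\vskip 5mm
Section \ref{sec:local} contains all the geometry of numbers we need, including the proof of \eqref{eq:descent}. Section \ref{sec:weighted} treats weighted exponents and Section \ref{sec:lattice} treats lattice exponents. These two Sections are independent of each other.

\section{Local properties of $\cA_k$}\label{sec:local}

We use Minkowski's convex body theorem in the following form: \emph{every lattice of rank $N$ in $\R^N$ of covolume at most $1$ has a nonzero point in $[-1,1]^N$}. Such a point has Euclidean norm at most $\sqrt N$.

We denote the Euclidean norm by $\|\cdot\|$ and extend it to exterior powers as usual, so that the wedge products of the vectors of any orthonormal basis form an orthonormal basis. If $\Gamma$ is a lattice of rank $r$ and covolume $\det\Gamma$, then
\begin{equation}\label{eq:det}
  \det\ext{k}\Gamma=(\det\Gamma)^{\binom{r-1}{k-1}},\qquad 1\leq k\leq r.
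\end{equation}
Indeed, in suitable orthonormal coordinates a basis of $\Gamma$ has a triangular matrix. The induced basis of $\ext{k}\Gamma$, ordered lexicographically, then has a triangular matrix too, whose diagonal entries are the products of $k$ diagonal entries of the first one.

\begin{lemma}\label{l:descent}
  Let $\Gamma$ be a lattice of rank $r$ in a Euclidean space, and let $k\geq1$. If $\ext{k+1}\Gamma$ contains a nonzero $\vec Z$ with $\|\vec Z\|\leq1$, then $\ext{k}\Gamma$ contains a nonzero $\vec Y$ with $\|\vec Y\|\leq2^{r/2}$.
\end{lemma}

\begin{proof}
  We use induction on $r$. For $r\leq k$ there is no such $\vec Z$. Let $r>k$, and identify the span of $\Gamma$ isometrically with $\R^r$.

  If $\det\Gamma\leq1$, then $\det\ext{k}\Gamma\leq1$ by \eqref{eq:det}. Since $\ext{k}\Gamma$ has rank $\binom rk\leq2^r$, Minkowski's theorem gives the required $\vec Y$.

  If $\det\Gamma>1$, then $\det\Gamma^\ast<1$, and Minkowski's theorem gives a nonzero $\vec w\in\Gamma^\ast$ with $\|\vec w\|\leq\sqrt r$. The values of $\langle\vec w,\cdot\,\rangle$ on $\Gamma$ form a nonzero subgroup of $\Z$. Hence $\Gamma=\Z\vec b\oplus\Gamma'$, where $\Gamma'=\Gamma\cap\vec w^\perp$ and $\langle\vec w,\vec b\rangle\geq1$. Accordingly,
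  \[
    \vec Z=\vec b\wedge\vec Y+\vec Z',\qquad
    \vec Y\in\ext{k}\Gamma',\quad
    \vec Z'\in\ext{k+1}\Gamma'.
  \]
  If $\vec Y=\vec 0$, the induction hypothesis applies to $\Gamma'$ and $\vec Z$. Otherwise $\vec Y$ is the element we want. Indeed, the component of $\vec Z$ orthogonal to $\ext{k+1}(\vec w^\perp)$ is $\langle\vec w,\vec b\rangle\|\vec w\|^{-2}\,\vec w\wedge\vec Y$, and $\|\vec w\wedge\vec Y\|=\|\vec w\|\|\vec Y\|$ because $\vec Y\in\ext{k}(\vec w^\perp)$. Therefore
  \[
    \|\vec Y\|\leq\langle\vec w,\vec b\rangle\|\vec Y\|\leq\|\vec w\|\|\vec Z\|\leq\sqrt r\leq2^{r/2}.
    \qedhere
  \]
\end{proof}

\begin{remark}
  Up to the value of the constant, Lemma \ref{l:descent} is a known consequence of Mahler's theorem \cite{mahler_compound}; what we add is the direct proof. Its ingredients have precedents. In the second case $\vec Y$ is proportional to the contraction of $\vec Z$ with $\vec w$, and Laurent \cite{laurent} suggests contraction as a way to prove the going-down inequality for decomposable multivectors. The induction amounts to passing to the smallest sublattice that carries $\vec Z$, a device familiar from the study of minimal vectors in tensor products and exterior powers (see Y.\,Kitaoka \cite[Chapter 7]{kitaoka} and R.\,Coulangeon \cite{coulangeon}).
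\end{remark}

Inequalities between vectors are understood coordinatewise. If $\vec v\in\cA_k(\La)$ and $\vec v\leq\vec v'$, then obviously $\vec v'\in\cA_k(\La)$. We use this fact without further mention. For $\vec v\in\R_{>0}^d$ define $\vec v^\ast\in\R_{>0}^d$ by
\[
  v_i^\ast=\frac{v_1\cdots v_d}{v_i},\qquad i=1,\ldots,d.
\]

\begin{proposition}\label{prop:local}
  Let $\vec v\in\R_{>0}^d$. Then

  \vskip1.5mm
  \textup{(i)} $\Pi(\vec v)=1\implies\vec v\in\cA_k(\La)$, \ $k=1,\ldots,d$;

  \vskip1.5mm
  \textup{(ii)} $\vec v\in\cA_{k+1}(\La)\implies2^d\vec v\in\cA_k(\La)$, \ $k=1,\ldots,d-1$;

  \vskip1.5mm
  \textup{(iii)} $\vec v\in\cA_{d-1}(\La)\iff\vec v^\ast\in\cA_1(\La^\ast)$.
\end{proposition}

\begin{proof}
  Put $\Gamma=\textup{diag}(v_1,\ldots,v_d)^{-1}\La$. For $\lambda>0$ the relation $\lambda\vec v\in\cA_k(\La)$ means that $\ext{k}\Gamma$ has a nonzero element with all coordinates at most $\lambda^k$ in absolute value. Thus \textup{(i)} follows from \eqref{eq:det} and Minkowski's theorem.

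  To prove \textup{(ii)}, put $c=2^{d/2}$. A $(k+1)$-vector has at most $c^2$ coordinates, so $\ext{k+1}\Gamma$ has a nonzero element of norm at most $c\leq c^{k+1}$. Hence Lemma \ref{l:descent} applies to $c^{-1}\Gamma$. Scaling back, we get a nonzero element of $\ext{k}\Gamma$ of norm at most $c^{k+1}\leq(2^d)^k$.

  To prove \textup{(iii)}, let $\vec e_1,\ldots,\vec e_d$ be the standard basis, and define the isomorphism $\star:\ext{d-1}\R^d\to\R^d$ by
  \[
    \vec Z\wedge\vec z=\langle\star\vec Z,\vec z\rangle\,\vec e_1\wedge\ldots\wedge\vec e_d
    \qquad\text{for all }\vec z\in\R^d.
  \]
  For any basis of determinant $\pm1$ it sends the product of all basis vectors but the $i$-th to plus or minus the $i$-th vector of the dual basis. So it maps $\ext{d-1}\La$ onto $\La^\ast$, and $\cP^{[d-1]}(\vec v)$ onto $\cP^{[1]}(\vec v^\ast)$.
\end{proof}

\section{Weighted exponents and compound parallelepipeds}\label{sec:weighted}

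\subsection{Intermediate exponents}

With $\Theta$, $\pmb\sigma$, $\pmb\rho$ as in Section \ref{sec:weighted_intro} and $t\geq1$, put
\[
  \La=
  \begin{pmatrix}
    \vec I_m & 0 \\
    -\Theta  & \vec I_n
  \end{pmatrix}
  \Z^d,
  \qquad
  \vec v(t,\gamma)=\big(t^{\sigma_1},\ldots,t^{\sigma_m},t^{-\gamma\rho_1},\ldots,t^{-\gamma\rho_n}\big).
\]

\begin{definition}\label{def:weighted}
  For $1\leq k\leq d$ let $\Omega_{\pmb\sigma,\pmb\rho}^{(k)}(\Theta)$ be the supremum of those $\gamma$ for which $\vec v(t,\gamma)\in\cA_k(\La)$ holds for arbitrarily large values of $t$.
\end{definition}

These are the weighted exponents of the second type of \cite{german_multi}. (The parallelepipeds there list the $\rho_i$ in reverse order, which amounts to renumbering the rows of $\Theta$. We keep the order of \eqref{eq:system}.) We abbreviate
\[
  \Omega_k=\Omega_{\pmb\sigma,\pmb\rho}^{(k)}(\Theta),
  \qquad
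  \Omega_k^\top=\Omega_{\pmb\rho,\pmb\sigma}^{(k)}(\Theta^\top).
\]
In particular, $\Omega_1=\omega$ and $\Omega_1^\top=\omega^\top$. The condition in Definition \ref{def:weighted} holds for every $\gamma<\Omega_k$, as $\vec v(t,\gamma)$ is non-increasing in $\gamma$. By statement \textup{(i)} of Proposition \ref{prop:local} it also holds for $\gamma=1$, so $\Omega_k\geq1$.

\subsection{Dual problem}

The dual lattice consists of the points $(\Theta^\top\vec y-\vec x,\vec y)$ with $\vec x\in\Z^m$, $\vec y\in\Z^n$. Put
\[
  \vec u(t,\delta)=\big(t^{-\delta\sigma_1},\ldots,t^{-\delta\sigma_m},t^{\rho_1},\ldots,t^{\rho_n}\big).
\]
The preceding observations, applied to $\Theta^\top$ with $k=1$, show that if $\delta=1$ or $\delta<\Omega_1^\top$, then
\begin{equation}\label{eq:dual}
  \vec u(t,\delta)\in\cA_1(\La^\ast)\quad\text{for arbitrarily large values of }t.
\end{equation}
The next comparison is the one German uses in \cite{german_weights} and \cite{german_multi}, written in different parameters.

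\begin{lemma}\label{l:comparison}
  Let $\delta\geq1$ and $t\geq1$. Define positive numbers $p,q,h$ by
  \[
    p=\sigma_m^{-1}+(\rho_n^{-1}-1)\delta,\qquad
    q=(\sigma_m^{-1}-1)+\rho_n^{-1}\delta,\qquad
    h=\sigma_m^{-1}+\rho_n^{-1}-1.
  \]
  Then $\vec u(t^h,\delta)\leq\vec v(t^p,q/p)^\ast$.
\end{lemma}

\begin{proof}
  The coordinates of $\vec v(t^p,q/p)$ are $t^{p\sigma_j}$ and $t^{-q\rho_i}$, and their product is $t^{p-q}=t^{1-\delta}$. It remains to compare the powers of $t$:
  \begin{align*}
    (1-\delta-p\sigma_j)+h\delta\sigma_j & =(\delta-1)(\sigma_j/\sigma_m-1)\geq0, \\
    (1-\delta+q\rho_i)-h\rho_i & =(\delta-1)(\rho_i/\rho_n-1)\geq0.
    \qedhere
  \end{align*}
\end{proof}

\subsection{Splitting Theorem \ref{t:weighted}}

\begin{theorem}[{\cite[Theorem 4]{german_multi}}]\label{t:weighted_split}
  For all $\Theta$, $\pmb\sigma$, $\pmb\rho$ we have
  \[
    \Omega_1\geq\Omega_2\geq\ldots\geq\Omega_{d-1}\geq
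    \frac{(\sigma_m^{-1}-1)+\rho_n^{-1}\Omega_1^\top}
         {\sigma_m^{-1}+(\rho_n^{-1}-1)\Omega_1^\top}\,.
  \]
  If $\Omega_1^\top=+\infty$, the fraction stands for its limit, finite or infinite.
\end{theorem}

\begin{proof}
  Let $1\leq k\leq d-2$, $0<\gamma<\Omega_{k+1}$ and $a>1$. By statement \textup{(ii)} of Proposition \ref{prop:local} there are arbitrarily large $t$ with $2^d\vec v(t,\gamma)\in\cA_k(\La)$. Since the weights are positive,
  \[
    2^d\vec v(t,\gamma)\leq\vec v(t^a,\gamma/a^2)
  \]
  for all large $t$. Hence $\Omega_k\geq\gamma/a^2$. Letting $a\to1$ and $\gamma\to\Omega_{k+1}$, we get $\Omega_k\geq\Omega_{k+1}$.

  Now let $\delta=1$ or $1<\delta<\Omega_1^\top$. By \eqref{eq:dual} and Lemma \ref{l:comparison} there are arbitrarily large $t$ with $\vec v(t^p,q/p)^\ast\in\cA_1(\La^\ast)$. By statement \textup{(iii)} of Proposition \ref{prop:local} this means that $\vec v(t^p,q/p)\in\cA_{d-1}(\La)$, so $\Omega_{d-1}\geq q/p$. The last inequality of the theorem follows on taking $\delta=1$ if $\Omega_1^\top=1$, and on letting $\delta\to\Omega_1^\top$ otherwise.
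\end{proof}

\begin{remark}
  If ``for arbitrarily large values of $t$'' is replaced throughout with ``for all sufficiently large $t$'', the same proof gives the same chain for the uniform exponents.
\end{remark}

\section{Lattice exponents and compound parallelepipeds}\label{sec:lattice}

\subsection{Intermediate exponents}

We return to an arbitrary lattice $\La$ of covolume $1$. Let $1\leq k\leq d-1$. For $\vec v\in\R_{>0}^d$ denote by $|\vec v|^{[k]}$ the geometric mean of the $k$ largest coordinates of $\vec v$, and put
\[
  \cH_k(\gamma)=\Big\{ \vec v\in\R_{>0}^d \ \Big|\ \Pi(\vec v)=\big(|\vec v|^{[k]}\big)^{-\gamma} \Big\}.
\]

\begin{definition}\label{def:lattice}
  Call a real number $\gamma$ \emph{$k$-admissible} for $\La$ if the set $\cA_k(\La)\cap\cH_k(\gamma)$ is unbounded. Let $\Omega_k(\La)$ be the supremum of the $k$-admissible numbers.
\end{definition}

These are the lattice exponents of the second type of \cite{german_multi}; the first of them is $\omega(\La)$. By statement \textup{(i)} of Proposition \ref{prop:local} zero is $k$-admissible. So $\Omega_k(\La)\geq0$, and only positive $\gamma$ need to be considered.

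The numbers $\log\big(\Pi(\vec v)/v_i\big)$, $i=1,\ldots,d$, have sum zero and do not change when $\vec v$ is multiplied by a positive scalar. Let $\Delta_k(\vec v)$ be the arithmetic mean of the $d-k$ largest of them. Then (cf. \cite[Lemmas 5 and 6]{german_multi})
\begin{equation}\label{eq:Delta}
  0\leq\Delta_1(\vec v)\leq\ldots\leq\Delta_{d-1}(\vec v),
  \qquad
  \Delta_k(\vec v)=\frac{k}{d-k}\log\frac{|\vec v|^{[k]}}{\Pi(\vec v)}\,.
\end{equation}
The inequalities hold because discarding the smallest term cannot decrease a mean. The equality holds because the $k$ smallest of the numbers add up to $k\log\big(\Pi(\vec v)/|\vec v|^{[k]}\big)$. Put also
\[
  \beta_k(\gamma)=\frac{k}{d-k}\big(1+\gamma^{-1}\big).
\]
This is a continuous decreasing bijection of $(0,+\infty]$ onto $[\frac{k}{d-k},+\infty)$.

\begin{lemma}\label{l:surface}
  Let $0<\gamma<+\infty$. Then

  \vskip1.5mm
  \textup{(i)} $\vec v\in\cH_k(\gamma)\iff\Delta_k(\vec v)=-\beta_k(\gamma)\log\Pi(\vec v)$;

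  \vskip1.5mm
  \textup{(ii)} along any sequence in $\cH_k(\gamma)$, $|\vec v|\to\infty$ if and only if $\Pi(\vec v)\to0$.
\end{lemma}

\begin{proof}
  By \eqref{eq:Delta} both conditions in \textup{(i)} say that $\log|\vec v|^{[k]}=-\gamma^{-1}\log\Pi(\vec v)$. Let $\vec v\in\cH_k(\gamma)$. Then $\Pi(\vec v)\leq1$ by \textup{(i)}, since $\Delta_k(\vec v)\geq0$. Therefore
  \[
    -\gamma^{-1}\log\Pi(\vec v)=\log|\vec v|^{[k]}\leq\log|\vec v|
    \leq(d-1)\Delta_1(\vec v)\leq-(d-1)\beta_k(\gamma)\log\Pi(\vec v),
  \]
  which proves \textup{(ii)}.
\end{proof}

\subsection{Splitting Theorem \ref{t:lattice}}

\begin{theorem}[{\cite[Theorem 7]{german_multi}}]\label{t:lattice_split}
  We have $\Omega_{d-1}(\La)=\Omega_1(\La^\ast)$. The exponents $\Omega_k(\La)$ and $\Omega_k(\La^\ast)$, $k=1,\ldots,d-1$, are either all zero or all positive. In the latter case, with the convention $(+\infty)^{-1}=0$,
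  \[
    \frac{1+\Omega_1(\La)^{-1}}{d-1}
    \leq\ldots\leq
    \frac{k}{d-k}\big(1+\Omega_k(\La)^{-1}\big)
    \leq\ldots\leq
    (d-1)\big(1+\Omega_{d-1}(\La)^{-1}\big).
  \]
\end{theorem}

\begin{proof}
  The map $\vec v\mapsto\vec v^\ast$ satisfies
  \[
    \Pi(\vec v^\ast)=\Pi(\vec v)^{d-1},
    \qquad
    |\vec v^\ast|^{[1]}=\big(|\vec v|^{[d-1]}\big)^{d-1},
  \]
  and it is a bijection of $\R_{>0}^d$, with inverse given by $v_i=\Pi(\vec v^\ast)^{d/(d-1)}/v_i^\ast$. By statement \textup{(iii)} of Proposition \ref{prop:local} it takes $\cA_{d-1}(\La)\cap\cH_{d-1}(\gamma)$ onto $\cA_1(\La^\ast)\cap\cH_1(\gamma)$. For $\gamma>0$, statement \textup{(ii)} of Lemma \ref{l:surface} shows that one of these sets is unbounded exactly when the other is. Hence $\Omega_{d-1}(\La)=\Omega_1(\La^\ast)$. Interchanging $\La$ and $\La^\ast$, we also get $\Omega_{d-1}(\La^\ast)=\Omega_1(\La)$.

  Next we show that for $1\leq k\leq d-2$
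  \begin{equation}\label{eq:step}
    \Omega_{k+1}(\La)>0
    \implies
    \Omega_k(\La)>0\ \text{ and }\ \beta_k\big(\Omega_k(\La)\big)\leq\beta_{k+1}\big(\Omega_{k+1}(\La)\big).
  \end{equation}
  Let $\gamma>0$ be $(k+1)$-admissible, put $\beta=\beta_{k+1}(\gamma)$, and take any $\beta'>\beta$. Since $\beta>k/(d-k)$, we have $\beta'=\beta_k(\gamma')$ for some finite $\gamma'>0$. Let $\vec v$ run through a sequence in $\cA_{k+1}(\La)\cap\cH_{k+1}(\gamma)$ with $|\vec v|\to\infty$, and define $\lambda=\lambda(\vec v)$ by
  \[
    \log\lambda=-\log\Pi(\vec v)-\Delta_k(\vec v)/\beta'.
  \]
  By Lemma \ref{l:surface} we have $\lambda\vec v\in\cH_k(\gamma')$ and $\Pi(\vec v)\to0$. Moreover, $\Delta_k(\vec v)\leq\Delta_{k+1}(\vec v)=-\beta\log\Pi(\vec v)$, whence
  \[
    \log\lambda\geq-(1-\beta/\beta')\log\Pi(\vec v)\to+\infty.
  \]
  So eventually $\lambda\geq2^d$, and then $\lambda\vec v\in\cA_k(\La)$ by statement \textup{(ii)} of Proposition \ref{prop:local}. As $|\lambda\vec v|\to\infty$, the number $\gamma'$ is $k$-admissible. Thus $\Omega_k(\La)\geq\gamma'>0$ and $\beta_k\big(\Omega_k(\La)\big)\leq\beta'$. Let $\beta'\to\beta$ and take the infimum over all positive $(k+1)$-admissible $\gamma$. This gives \eqref{eq:step}.

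  Finally, consider the list
  \[
    \Omega_{d-1}(\La),\ \ldots,\ \Omega_1(\La),\ \Omega_{d-1}(\La^\ast),\ \ldots,\ \Omega_1(\La^\ast),
  \]
  read cyclically. By the two equalities proved first and by \eqref{eq:step} for $\La$ and for $\La^\ast$, every positive term is followed by a positive term. Hence the terms are all zero or all positive. In the latter case \eqref{eq:step} gives the required chain.
\end{proof}

\end{document}
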